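\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{prob}{Problem}
\def\ep{\varepsilon}
\def\Ba{\operatorname{Ba}}
\def\card{\operatorname{card}}
\def\Re{\operatorname{Re}}
\def\trinorm#1{{|\!|\!| #1 |\!|\!|}}
\def\vtimes{\mathbin{\check\otimes}}
\def\Atimes{\mathbin{\hat\otimes}}
\def\nat{{\mathbb N}}
\def\G{{\mathfrak c}}
\def\K{{\mathcal K}}
\def\U{{\mathcal U}}
\def\V{{\mathcal V}}
\def\W{{\mathcal W}}
\def\OO{{\mathcal O}}
\begin{document}
\title{Sharp characterizations of Banach spaces containing $\ell^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A Banach space $X$ contains $\ell^1$ if and only if the unit ball of $X^*$ has a weak*-compact $2$-norming subset whose linear span is not norm dense. The constant $2$ is best possible, even for separable spaces. This settles a problem of Rosenthal. We also prove that if $X^*$ or $Y^*$ has the approximation property, then $\ell^1$ embeds in the injective tensor product of $X$ and $Y$ exactly when it embeds in a factor or some integral operator from $X$ to $Y^*$ is not nuclear.
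\end{abstract}
\maketitle

\subsection*{Notations and terminology}
Banach spaces may be real or complex, and need not be separable. We write $\Ba X$ for the closed unit ball of $X$, $[W]$ for the norm-closed linear span of a set $W$, and $\G$ for $2^{\aleph_0}$. For $K\subset X^*$, $K^\perp$ is the annihilator of $K$ in $X^{**}$. A set $K\subset\Ba X^*$ is {\em $\lambda$-norming\/} if
$$\|x\|\le\lambda\sup_{k\in K}|k(x)|\quad\text{for all }x\in X.$$
The Cantor set $\{0,1\}^\nat$ is denoted by $\Delta$, and its Haar measure by $\mu$. The injective and projective tensor products are written $X\vtimes Y$ and $X\Atimes Y$; see \cite{Ry} for these and for integral and nuclear operators.

We use the following known results about a space $X$ in which $\ell^1$ does not embed.
\begin{itemize}
\item[(A)] Every bounded sequence in $X$ has a weak-Cauchy subsequence \cite{Ro1}, \cite{D}.
\item[(B)] If $X$ is separable, every element of $X^{**}$ is the weak* limit of a sequence in $X$ \cite{OR}.
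\item[(C)] Every weak*-compact convex subset of $X^*$ is the norm-closed convex hull of its extreme points \cite{Hay}.
\item[(D)] Every integral operator with domain $X$ is compact \cite[Theorem~1]{Ro2}.
\end{itemize}

\subsection*{Main results}
The main theorem of Rosenthal's paper \cite{Ro2} lists nineteen equivalent conditions, the first being that $\ell^1$ does not embed in $X$. The tenth, which rests on work of Haydon \cite{Hay} and Godefroy \cite{G}, says that $[K]=X^*$ whenever $K$ is weak*-compact and norming with some constant. Rosenthal noted that Godefroy's argument allows one to test only $C$-norming sets, for an unspecified absolute constant $C$ \cite[Proposition~B]{Ro2}. He asked whether every $C>1$ will do \cite[Problem~1]{Ro2}, conjectured that $\ell^1$ itself is a counterexample, and asked for the optimal $C$. We know of no later progress on these questions.

Our first theorem shows that the optimal constant is $2$, and that it is attained.

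\begin{thm}\label{main}
Let $X$ be a Banach space, and let $\K$ be the family of weak*-compact $2$-norming subsets of $\Ba X^*$. The following are equivalent.
\begin{itemize}
\item[1.] $\ell^1$ does not embed in $X$.
\item[2.] $[K]=X^*$ for every $K\in\K$.
\item[3.] For every norm on $X$ with $\|\cdot\|\le\trinorm{\cdot}\le2\|\cdot\|$, the weak* closure $E$ of the extreme points of the new dual ball satisfies $[E]=X^*$.
\item[4.] There is no $K\in\K$ such that $\ell^\infty$ is a quotient of $X^*/[K]$.
\item[5.] For every $K\in\K$, all unconditional families in $X^*/[K]$ have cardinality less than $\G$.
\item[6.] $\card K^\perp<2^\G$ for every $K\in\K$.
\end{itemize}
If the constant $2$ is replaced by any smaller number, none of conditions 2--6 implies condition 1, even for separable $X$.
\end{thm}

The new assertions are that each of 2--6 implies 1, and the final statement, which is proved as part of Theorem~\ref{sharp}. To reach the constant $2$ itself we need a refinement of James' distortion theorem, proved in the Appendix. After Theorem~\ref{sharp} and some remarks, we turn to the questions in \cite{Ro2} on injective tensor products.

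\begin{proof}
$1\Rightarrow2$. This is known \cite{Hay}, \cite{Ro2}. Let $K\in\K$ and $\tilde K=\{\theta k:|\theta|=1,\ k\in K\}$. The weak*-closed convex hull of $\tilde K$ contains $\frac12\Ba X^*$, and by Milman's theorem its extreme points lie in $\tilde K$. Now apply (C).

$2\Leftrightarrow3$. This is \cite[Proposition~A]{Ro2}. If $E$ is as in 3, then $\frac12E\in\K$. Conversely, given $K\in\K$, the norm $\trinorm x=2\sup_{k\in K}|k(x)|$ is as in 3, and $E\subset2\tilde K$ by Milman's theorem.

Clearly 2 implies 4, 5 and 6.

$5\Rightarrow4$ and $6\Rightarrow4$. Suppose $X^*/[K]$ maps onto $\ell^\infty$. The space $\ell^\infty$ contains a family equivalent to the basis of $\ell^1_\G$, and any bounded lifting of it is again such a family. Also $(\ell^\infty)^*$, which has cardinality $2^\G$, embeds in $K^\perp$.

Not $1\Rightarrow$ not $4$. By Proposition~\ref{uncond} of the Appendix, there are a sequence $(e_n)$ in $\Ba X$ equivalent to the $\ell^1$-basis and a null sequence $(\eta_n)$ of positive numbers such that
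\begin{equation}\label{AU}
\Big\|\sum\theta_n\alpha_ne_n\Big\|\le\Big\|\sum\alpha_ne_n\Big\|+\sum\eta_n|\alpha_n|
\end{equation}
for all finitely supported $(\alpha_n)$ and all scalars $|\theta_n|\le1$.

For each $k\ge1$, list the finitely many subsets of $\Delta$ which are unions of at most $k$ cylinders of length $k$. Concatenate these lists into one sequence $(U_n)$. The sets in the $k$-th list have measure at most $k2^{-k}$, so $\mu(U_n)\to0$. Every finite subset of $\Delta$ lies in a member of the $k$-th list once $k$ is large. Put
$$N_t=\{n:t\in U_n\}\qquad(t\in\Delta).$$
By dividing the lists into infinitely many infinite classes, we get disjoint sets $M_1,M_2,\ldots$ in $\nat$ such that every set $M_j\cap N_{t_1}\cap\cdots\cap N_{t_m}$ is infinite. So for each $j$ there is a free ultrafilter $\U_j$ containing $M_j$ and all the sets $N_t$.

Let $\delta_n=\eta_n+\mu(U_n)$, and define
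$$K_t=\{x^*\in\Ba X^*:|x^*(e_n)|\le\delta_n\text{ for all }n\in N_t\},\qquad K=\bigcup_{t\in\Delta}K_t.$$
Since each $U_n$ is open, $\{(t,x^*):x^*\in K_t\}$ is closed in $\Delta\times(\Ba X^*,w^*)$. Hence $K$ is weak*-compact. The operator
$$Q:X^*\to\ell^\infty,\qquad Qx^*=\Big(\lim_{n\to\U_j}x^*(e_n)\Big)_{j=1}^\infty,$$
vanishes on $K$, because $\delta_n\to0$. It is onto, because for each bounded sequence $(c_j)$ there is an $x^*$ with $x^*(e_n)=c_j$ for all $j$ and all $n\in M_j$. It remains to prove that $K$ is $2$-norming.

Suppose instead that $\|x\|=1$ and $|k(x)|<\frac12$ for all $k\in K$. For $t\in\Delta$ consider the seminorm
$$p_t(v)=\inf\Big\{\Big\|v-\sum\alpha_ne_n\Big\|+\sum\delta_n|\alpha_n|\Big\},$$
where $(\alpha_n)$ ranges over the sequences supported on a finite subset of $N_t$. Every linear functional dominated by $p_t$ belongs to $K_t$. By the Hahn--Banach theorem, $p_t(x)<\frac12$ for every $t$.

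In particular, there is a finite sum $y=\sum\alpha_ne_n$ with
\begin{equation}\label{ey}
\|x-y\|+\sum\delta_n|\alpha_n|<\tfrac12 .
\end{equation}
Since $\int\sum_{n\in N_t}|\alpha_n|\,d\mu(t)=\sum\mu(U_n)|\alpha_n|$, we can choose $t$ so that $w=\sum_{n\in N_t}\alpha_ne_n$ satisfies $\|w\|\le\sum\mu(U_n)|\alpha_n|$. For this $t$, choose a finite sum $z=\sum_{n\in N_t}\beta_ne_n$ with
\begin{equation}\label{ez}
\|x-z\|+\sum\delta_n|\beta_n|<\tfrac12 .
\end{equation}
The vectors $y-w$ and $z$ have disjoint supports, so \eqref{AU} gives
\begin{align*}
\|y+z\|&\le\|w\|+\|(y-w)-z\|+\sum\eta_n(|\alpha_n|+|\beta_n|)\\
&\le\|y-z\|+2\sum\delta_n(|\alpha_n|+|\beta_n|).
\end{align*}
Using $\|y-z\|\le\|x-y\|+\|x-z\|$, and then \eqref{ey} and \eqref{ez}, we obtain
\begin{align*}
2=\|2x\|&\le\|x-y\|+\|x-z\|+\|y+z\|\\
&\le2\|x-y\|+2\|x-z\|+2\sum\delta_n(|\alpha_n|+|\beta_n|)<2 ,
\end{align*}
a contradiction.
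\end{proof}

Let $c(X)$ be the infimum of the numbers $\lambda$ for which $\Ba X^*$ has a weak*-compact $\lambda$-norming subset $K$ with $[K]\ne X^*$. Thus $1\le c(X)\le2$ if $\ell^1$ embeds in $X$. Otherwise there are no such $\lambda$, by the proof of $1\Rightarrow2$. The next theorem determines all possible values of $c(X)$. Part 1 disproves Rosenthal's conjecture about $\ell^1$. Part 2 nevertheless answers his Problem~1 in the negative, and gives the final statement of Theorem~\ref{main}.

We need the James tree space $JT$, which is separable and does not contain $\ell^1$ \cite{J2}, \cite{LS}. It is the completion of the span of unit vectors $(u_s)$, indexed by the finite sequences of $0$'s and $1$'s, under the norm
$$\Big\|\sum z_su_s\Big\|=\sup\bigg(\sum_i\Big|\sum_{s\in S_i}z_s\Big|^2\bigg)^{1/2}.$$
The supremum is over finite families of disjoint segments $S_i$ of the dyadic tree.

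\begin{thm}\label{sharp}
\leavevmode
\begin{itemize}
\item[1.] $c(\ell^1)=1$.
\item[2.] There is a space $X$ isomorphic to $\ell^1\oplus JT$ with $c(X)=2$.
\item[3.] Every number in $[1,2]$ equals $c(X)$ for some $X$ isomorphic to $\ell^1\oplus JT$.
\end{itemize}
\end{thm}

\begin{proof}
1. Let $0<\ep<1$. In the notation of the preceding proof, put $N_t'=\{n\in N_t:\mu(U_n)\le\ep\}$ and
$$K_0=\{b\in\Ba\ell^\infty:b\text{ vanishes on }N'_t\text{ for some }t\}.$$
As before, $K_0$ is weak*-compact, and it is annihilated by the limit along $\U_1$. For $y\in\ell^1$,
$$\sup_{b\in K_0}|b(y)|\ge\int\sum_{n\notin N_t'}|y_n|\,d\mu(t)\ge(1-\ep)\|y\|.$$

2. Identify $\Delta$ with $\Delta^\nat$, and apply in each coordinate a continuous map of $\Delta$ onto the scalars of modulus at most $1$. This gives a weak*-continuous surjection $a:\Delta\to\Ba\ell^\infty$ with the following property.
\begin{quote}
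$(*)$ If $O\subset\Delta$ is open and non-empty and $b\in\Ba\ell^\infty$, then $a(t)-b$ is finitely supported for some $t\in O$.
\end{quote}
Define an isometry $R:\ell^1\to C(\Delta)$ by $(Ry)(t)=\langle a(t),y\rangle$. Let $j:JT\to C(\Delta)$ be the contraction sending $u_s$ to the indicator of the cylinder determined by $s$. Let $X$ be $\ell^1\oplus JT$ with the norm
$$\|(y,z)\|=\max\{\|Ry+jz\|_\infty,\ \tfrac12\|z\|\}.$$
This is equivalent to the usual norm, since $\|y\|\le3\|(y,z)\|$. By the Hahn--Banach theorem, $\Ba X^*$ consists of the elements
\begin{equation}\label{dualball}
(R^*m,\ j^*m+\tfrac12z^*)\in\ell^\infty\oplus JT^*,\qquad\|m\|+\|z^*\|\le1,
\end{equation}
where $m$ is a measure on $\Delta$ and $z^*\in JT^*$. Let $f_t$ be the element obtained when $m$ is the unit mass at $t$ and $z^*=0$.

Suppose that $K\subset\Ba X^*$ is weak*-compact and $\lambda$-norming, and that $0\ne\phi\in K^\perp$. We must show that $\lambda\ge2$. First observe that
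\begin{equation}\label{baire}
\|\chi\|\le\lambda\sup_{k\in K}|\chi(k)|\quad\text{if $\chi\in X^{**}$ is the weak* limit of a sequence in $X$.}
\end{equation}
Indeed, each $x^*\in\Ba X^*$ is represented on $X$ by a measure on $K$ of norm at most $\lambda$. By bounded convergence, $\chi(x^*)$ is the integral of $\chi$ against that measure.

Since $(\ell^\infty)^*=\ell^1\oplus c_0^\perp$, we may write $\phi=\sigma+\psi$ with $\sigma\in c_0^\perp$ and $\psi\in\ell^1\oplus JT^{**}$. By (B), $\psi$ is the weak* limit of a sequence in $X$. So \eqref{baire} shows that $\sigma\ne0$, and we normalize $\sigma$ to have norm one in $(\ell^\infty)^*$.

The function $t\mapsto\psi(f_t)$ is a pointwise limit of a sequence of continuous functions, so it has a point of continuity $t_0$. Choose a scalar $\zeta$ with $|\zeta|=1$ and $|\psi(f_{t_0})+2\zeta|\ge2$. Let $\ep>0$, and choose $b\in\Ba\ell^\infty$ with $|\sigma(b)-\zeta|<\ep$. Since $\sigma$ vanishes on $c_0$, applying $(*)$ to a small neighborhood of $t_0$ gives a point $t$ with
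\begin{equation}\label{point}
|\psi(f_t)+2\zeta|>2-\ep\quad\text{and}\quad|\sigma(a(t))-\zeta|<\ep .
\end{equation}
By (A), some subsequence of $(u_{t|n})_n$ converges weak* to an element $\tau\in\Ba JT^{**}$. Then $\tau(j^*m)=m(\{t\})$ for every measure $m$. Put $\chi=\psi+2\zeta\tau$. Then \eqref{baire} applies to $\chi$, and $\|\chi\|\ge|\chi(f_t)|>2-\ep$.

On the other hand, $\chi$ agrees with $2\zeta\tau-\sigma$ on $K$. Write $k\in K$ as in \eqref{dualball}, and let $m'$ be the restriction of $m$ to $\Delta\setminus\{t\}$. Then
$$\chi(k)=m(\{t\})\big(2\zeta-\sigma(a(t))\big)-\sigma(R^*m')+\zeta\tau(z^*).$$
By \eqref{point}, $|\chi(k)|\le(1+\ep)|m(\{t\})|+\|m'\|+\|z^*\|\le1+\ep$. Thus $2-\ep\le\lambda(1+\ep)$ for every $\ep>0$, and $\lambda\ge2$.

3. For the norm $\|y\|+\|z\|$ on $\ell^1\oplus JT$, the sets $K_0\times\Ba JT^*$ show that $c=1$. Join this norm to the norm of part 2 by a line segment of norms. Clearly $c(X)\le d(X,X')\,c(X')$, where $d$ is the Banach--Mazur distance. So $c$ is continuous along the segment and takes every value in $[1,2]$.
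\end{proof}

\subsection*{Remarks}\leavevmode

1. Conditions 5 and 6 of Theorem~\ref{main} are counterparts, valid in every space, of conditions 12 and 16 of \cite[Theorem~1]{Ro2}. Those say that the unconditional families in $X^*$ have cardinality less than $\G$, and that $\card X^{**}<2^\G$. They require separability, as $c_0(\G)$ shows.

2. The infimum defining $c(\ell^1)$ is not attained. As is observed in \cite{Ro2}, every weak*-compact $1$-norming subset of $\Ba\ell^\infty$ has dense span.

3. The use of clopen sets of small measure which together cover each finite set is modeled on Solecki's ideal connected with Fatou's lemma \cite{S}.

\medskip
We now consider injective tensor products. Let $X$ and $Y$ be separable, with $X^*$ or $Y^*$ having the bounded approximation property. Rosenthal proved that if $\ell^1$ does not embed in $X\vtimes Y$, then all integral operators from $X$ to $Y^*$ are nuclear \cite[Theorem~6]{Ro2}. Han, Kim, Mart\'{\i}n and Rueda Zoca \cite[Section~2]{HKMR}, following an argument of Boyd and Ryan \cite{BR}, observe that this implication needs neither hypothesis. Rosenthal asked whether the converse holds when neither factor contains $\ell^1$ \cite[Problem~4]{Ro2}, and expected that it does not. We show that it does, under weaker assumptions than his.

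\begin{thm}\label{tensor}
Suppose that $X^*$ or $Y^*$ has the approximation property. The following are equivalent.
\begin{itemize}
\item[1.] $\ell^1$ does not embed in $X\vtimes Y$.
\item[2.] $\ell^1$ embeds in neither $X$ nor $Y$, and every integral operator from $X$ to $Y^*$ is nuclear.
\end{itemize}
\end{thm}

\begin{proof}
We assume, of course, that both spaces are non-zero. Put $Z=X\vtimes Y$. Then $Z^*$ is the space of integral operators $T:X\to Y^*$, with $\langle T,x\otimes y\rangle=(Tx)(y)$. The operator norm, written $\|\cdot\|_{\rm op}$, is at most the norm of $Z^*$. Each $A\in Z$ defines an operator from $Y^*$ to $X$, by $a(Ab)=\langle a\otimes b,A\rangle$ for $a\in X^*$, $b\in Y^*$.

$1\Rightarrow2$. We recall the known argument. Both factors embed in $Z$. The set $\{a\otimes b:a\in\Ba X^*,\ b\in\Ba Y^*\}$ is weak*-compact, balanced and $1$-norming, so it contains the extreme points of $\Ba Z^*$. By (C), the canonical contraction $X^*\Atimes Y^*\to Z^*$ maps the unit ball onto a dense subset of the unit ball. It is therefore surjective.

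$2\Rightarrow1$. Condition 2 is symmetric in $X$ and $Y$ by transposition, so assume that $X^*$ has the approximation property. Suppose that 2 holds and that $(A_n)\subset Z$ is equivalent to the $\ell^1$-basis. Let $(r_n)$ be the Rademacher functions on $\Delta$. Since $L^\infty(\mu)$ is injective, there is an operator $J:Z\to L^\infty(\mu)$ with $JA_n=r_n$. For $g\in L^1(\mu)$ define $T_g\in Z^*$ by
$$\langle T_g,A\rangle=\int g\,JA\,d\mu .$$
We claim that
\begin{equation}\label{small}
\|T_{gr_n}\|_{\rm op}\to0\quad\text{for every }g\in L^1(\mu).
\end{equation}
If not, there are $x_n\in\Ba X$ and $y_n\in\Ba Y$ such that $\int gr_nJ(x_n\otimes y_n)\,d\mu$ stays away from zero along a subsequence. By (A) we may assume that $(x_n)$ and $(y_n)$ are weak-Cauchy along this subsequence. Then $(x_n\otimes y_n)$ converges pointwise on $\Ba X^*\times\Ba Y^*$, so it is weak-Cauchy in $Z$. Hence $(J(x_n\otimes y_n))$ is weak-Cauchy in $L^\infty(\mu)$. But $(gr_n)$ is weakly null in $L^1(\mu)$, which contradicts the Dunford--Pettis property of that space.

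Each $T_g$ is compact by (D), and $L^1(\mu)$ is separable. So the ranges of all the $T_g$ lie in one separable closed subspace $F$ of $Y^*$. By (A) and diagonalization, there is an infinite set $M\subset\nat$ such that $(A_nb)_{n\in M}$ is weak-Cauchy in $X$ for every $b\in F$. It follows that
\begin{equation}\label{conv}
\lim_{n\in M}\langle S,A_n\rangle\ \text{ exists for every $S$ in the norm closure of $X^*\otimes F$ in $Z^*$.}
\end{equation}

Using \eqref{small}, choose $n_1<n_2<\cdots$ in $M$ so that the Riesz products
$$g_k=\prod_{i=1}^k\big(1+(-1)^ir_{n_i}\big)$$
satisfy $\|T_{g_k}-T_{g_{k-1}}\|_{\rm op}\le2^{-k}$, where $g_0=1$. Then $(T_{g_k})$ converges in operator norm to a compact operator $T$ with range in $F$. Since $g_k\ge0$ and $\int g_k\,d\mu=1$, the sequence $(T_{g_k})$ is bounded in $Z^*$. Thus $T\in Z^*$ and $T_{g_k}\to T$ weak*. In particular,
\begin{equation}\label{osc}
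\langle T,A_{n_i}\rangle=\lim_k\int g_kr_{n_i}\,d\mu=(-1)^i\quad\text{for all }i.
\end{equation}

By 2, we can write $T=\sum a_i\otimes b_i$ with $a_i\in X^*$, $b_i\in Y^*$, $\|a_i\|\to0$ and $\sum\|b_i\|\le1$. Given $\ep>0$, the approximation property gives a finite rank operator $P=\sum_l\xi_l\otimes c_l$ on $X^*$, with $\xi_l\in X^{**}$ and $c_l\in X^*$, such that $\|Pa_i-a_i\|\le\ep$ for all $i$. Then
$$S=\sum_iPa_i\otimes b_i=\sum_lc_l\otimes T^{**}\xi_l$$
is within $\ep$ of $T$ in $Z^*$. Since $T$ is compact, each $T^{**}\xi_l$ lies in $\overline{T(X)}\subset F$, and so $S\in X^*\otimes F$. Hence \eqref{conv} applies to $T$, contradicting \eqref{osc}.
\end{proof}

Conditions 4 and 6 of \cite[Theorem~1]{Ro2} say that all integral operators on $X^*$, respectively from $X$ to $X^*$, are compact. Each implies that $\ell^1$ does not embed in $X$. We can now identify what happens when ``compact'' is replaced by ``nuclear''. Here $K(X)$ is the space of compact operators on $X$.

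\begin{cor}\label{cor}
Suppose that $X^*$ has the approximation property.
\begin{itemize}
\item[1.] $\ell^1$ does not embed in $X\vtimes X$ if and only if every integral operator from $X$ to $X^*$ is nuclear.
\item[2.] $\ell^1$ does not embed in $K(X)$ if and only if $\ell^1$ does not embed in $X^*$ and every integral operator on $X^*$ is nuclear.
\end{itemize}
\end{cor}

\begin{proof}
Nuclear operators are compact, so by the result just quoted, either nuclearity assumption excludes $\ell^1$ from $X$. Apply Theorem~\ref{tensor} to $X\vtimes X$ and to $K(X)=X^*\vtimes X$.
\end{proof}

Part 2 answers \cite[Problem~6]{Ro2}, which asks whether, when $X^*$ has the bounded approximation property, nuclearity of the integral operators on $X^*$ excludes $\ell^1$ from $K(X)$. It does so precisely when $\ell^1$ does not embed in $X^*$. The space $c_0$ shows that this proviso is needed.

The approximation property was used only at the end of the proof of Theorem~\ref{tensor}, but we have not been able to remove it.

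\begin{prob}
Does $2\Rightarrow1$ of Theorem~\ref{tensor} hold for arbitrary $X$ and $Y$?
\end{prob}

\appendix
\section*{Appendix}

James' theorem \cite{J1} gives \eqref{AU} with all the $\eta_n$ equal to a prescribed $\ep>0$. The proof of Theorem~\ref{main} requires $\eta_n\to0$. An asymptotically isometric copy of $\ell^1$ would provide this, but some renormings of $\ell^1$ contain no such copy \cite{DJLT}. We show that unconditionality can always be obtained with this accuracy. Step 3 below is a one-sided form of James' blocking argument, related to Maurey's symmetric types \cite{M}.

\begin{prop}\label{uncond}
If $\ell^1$ embeds in $X$, there are a sequence $(e_n)$ in $\Ba X$ equivalent to the $\ell^1$-basis and a null sequence $(\eta_n)$ of positive numbers for which \eqref{AU} holds.
\end{prop}

\begin{proof}
We may assume that $X=[x_n]$, where $(x_n)$ is normalized and equivalent to the $\ell^1$-basis. Let $C$ be $\Ba X^*$ with its weak* topology; open sets are taken relative to $C$. Fix a countable base $\V$ of non-empty convex open sets, with $C\in\V$.

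A {\em block sequence\/} of $(y_n)$ will mean a sequence $(\sum_{n\in I_k}\alpha_ny_n)_k$, where $I_1<I_2<\cdots$ are finite sets and $\sum_{n\in I_k}|\alpha_n|=1$. All sequences of vectors below are block sequences of $(x_n)$. Hence they lie in $\Ba X$ and are equivalent to the $\ell^1$-basis. Given countably many sequences, each a block sequence of the previous one, we can {\em diagonalize\/}: some block sequence of the first is, apart from finitely many terms, a block sequence of each of them.

For $A,B\subset C$, write $A\prec B$ {\em along\/} $(y_n)$ if there is a null sequence $(\eta_n)$ of positive numbers with the following property. For every $a\in A$ and all scalars $|\theta_n|\le1$, some $b\in B$ satisfies
$$|b(y_n)-\theta_na(y_n)|\le\eta_n\quad\text{for all }n.$$
It suffices to find $(e_n)$ along which $C\prec C$. Indeed, for $a$ and $b$ as above we then have
$$\Big|a\Big(\sum\theta_n\alpha_ne_n\Big)\Big|\le\Big|b\Big(\sum\alpha_ne_n\Big)\Big|+\sum\eta_n|\alpha_n|,$$
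which gives \eqref{AU}.

The relation $A\prec B$ is preserved by shrinking $A$, enlarging $B$, and taking finite unions of sets $A$. It does not depend on the first few terms of $(y_n)$, since $\eta_n=2$ is allowed. It passes to block sequences, as one sees by taking $\theta_n$ constant on each block.

\smallskip
{\em Step 1: a minimal set.} Go through the pairs $(V,W)\in\V\times\V$. At each stage, pass to a block sequence along which $V\prec W$, if there is one. Then diagonalize. We obtain a sequence $(y_n)$ such that, for all $V,W\in\V$,
\begin{equation}\label{stable}
\text{if $V\prec W$ along some block sequence of $(y_n)$, then $V\prec W$ along $(y_n)$.}
\end{equation}
Call a non-empty compact convex set $D\subset C$ {\em admissible\/} if, for each $a\in C\setminus D$ and each $W\in\V$ meeting $D$, there is $V\in\V$ with $a\in V$ and $V\prec W$ along $(y_n)$. By compactness, we then have
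\begin{equation}\label{adm}
A\prec O\quad\text{for every compact $A\subset C\setminus D$ and every open $O$ meeting $D$.}
\end{equation}
Replacing $(y_n)$ by a block sequence affects neither \eqref{stable} nor the family of admissible sets. The set $C$ is admissible, and so is the intersection of any chain of admissible sets. By Zorn's lemma, fix a minimal admissible set $D$.

\smallskip
{\em Step 2: passing from $D$ to $C$. Let $A\subset C$ be compact, and let $W$ be open and meet $D$. If $A\cap D\prec W\cap D$ along a block sequence $(z_n)$ of $(y_n)$, then $A\prec W$ along some block sequence of $(z_n)$.}

Fix a null sequence witnessing the hypothesis. We choose $n_1<n_2<\cdots$ inductively, and write $v_k=z_{n_k}$. At stage $k$, take $n_k$ so large that each of the finitely many null sequences fixed so far is at most $2^{-k}$ at the index $n_k$. Let $A_k$ be the set of $a\in A$ for which there is no $a'\in A\cap D$ with
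$$|a(v_i)-a'(v_i)|<2^{-k}\quad\text{for all }i\le k.$$
Then $A_k$ is compact and disjoint from $D$. Let $\W_k$ be a finite cover of $W\cap D$ by open subsets of $W$ which meet $D$, and on each of which $v_1,\ldots,v_k$ oscillate by at most $2^{-k}$. For each $O\in\W_k$, use \eqref{adm} to fix a null sequence witnessing $A_k\prec O$ along $(z_n)$. This completes stage $k$.

Let $a\in A$ and $|\theta_i|\le1$. We claim that some $b\in W$ satisfies
\begin{equation}\label{oneexc}
|b(v_i)-\theta_ia(v_i)|\le3\cdot2^{-i}\quad\text{for all $i$, with at most one exception.}
\end{equation}
If $a$ lies in no $A_k$, then by compactness some $a'\in A\cap D$ agrees with $a$ on every $v_i$, and the hypothesis gives $b$. Otherwise, let $k$ be least with $a\in A_k$. There is $b'\in W\cap D$ with
$$|b'(v_i)-\theta_ia(v_i)|\le2\cdot2^{-i}\quad\text{for }i<k.$$
This is vacuous if $k=1$. If $k>1$, apply the hypothesis to an element $a'\in A\cap D$ which shows that $a\notin A_{k-1}$. Now choose $O\in\W_k$ containing $b'$. Since $A_k\prec O$, there is $b\in O$ with $|b(v_i)-\theta_ia(v_i)|\le2^{-i}$ for all $i>k$. For $i<k$ we have $|b(v_i)-b'(v_i)|\le2^{-k}$. This proves \eqref{oneexc}.

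Finally, take $I_1<I_2<\cdots$ with $\card I_j=j$. The exceptional error in \eqref{oneexc} is at most $2$. So $A\prec W$ along $(j^{-1}\sum_{i\in I_j}v_i)_j$, with $\eta_j=5/j$.

\smallskip
{\em Step 3: radii.} For a non-empty compact convex set $H\subset C$, put $p_H(y)=\max_{a\in H}\Re a(y)$. Given a sequence $(z_n)$, let $S_m$ be the set of finite sums $\sum_{n\ge m}\alpha_nz_n$ with $\sum|\alpha_n|=1$. Say that $H$ has {\em radius\/} $\rho$ along $(z_n)$ if $\sup_{y\in S_m}|p_H(y)-\rho|\to0$ as $m\to\infty$. This property passes to block sequences and ignores the first few terms. We claim that every sequence has a block sequence along which $H$ has a radius.

Put $q(y)=\max_{a\in H}|a(y)|$ and $\rho=\lim_m\inf_{S_m}q$, and pass to a block sequence on which $q$ tends to $\rho$. For this new sequence, the triangle inequality and the definition of $\rho$ give
\begin{equation}\label{q}
\sup_{y\in S_m}|q(y)-\rho|\to0 .
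\end{equation}
We have $p_H\le q$. So if $H$ does not have radius $\rho$, there are $\delta>0$ and a further block sequence $(w_n)$ with $p_H(w_n)\le\rho-\delta$. Let $\omega_1,\ldots,\omega_N$ be a $\delta/2$-net in the scalars of modulus one, and put $w_n'=N^{-1}\sum_{j=1}^N\omega_jw_{n+j}$. If $|\theta|=1$, then $|\theta\omega_j-1|\le\delta/2$ for some $j$. Since $p_H$ is sublinear and $1$-Lipschitz, it follows that
$$q(w'_n)=\max_{|\theta|=1}p_H(\theta w'_n)\le\rho-\frac\delta{2N}+o(1).$$
This contradicts \eqref{q} and proves the claim.

If $H$ has radius $\rho$ along $(z_n)$, then:
\begin{itemize}
\item[(i)] $\max_{a\in H}|a(z_n)|\to\rho$.
\item[(ii)] For $0\le r<\rho$ there is $m$ such that, whenever $|c_n|\le r$ for all $n$, some $b\in H$ satisfies $b(z_n)=c_n$ for all $n\ge m$.
\end{itemize}
Here (i) is immediate. For (ii), choose $m$ with $p_H\ge r$ on $S_m$. Then $\Re\sum\alpha_nc_n\le p_H(\sum\alpha_nz_n)$ for all finite sums over $n\ge m$. By the separation theorem, $(c_n)_{n\ge m}$ lies in the set $\{(b(z_n))_{n\ge m}:b\in H\}$, which is convex and compact in the product topology.

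By diagonalization, replace $(y_n)$ by a block sequence along which $D\cap\overline V$ has a radius $\rho_V$ for every $V\in\V$ meeting $D$. Let $\rho=\rho_C$ be the radius of $D$. Clearly $\rho_V\le\rho$.

\smallskip
{\em Step 4: $\rho_V=\rho$ for every $V\in\V$ meeting $D$.} Let
$$D'=\{a\in D:\rho_V=\rho\text{ for every $V\in\V$ containing }a\}.$$
By minimality, it is enough to show that $D'$ is admissible. It is closed. It is non-empty, since otherwise finitely many sets $V$ with $\rho_V<\rho$ would cover $D$, contrary to (i). To see that it is convex, let $a_1,a_2\in D'$, $0<s<1$ and $sa_1+(1-s)a_2\in V\in\V$. Choose $V_i\in\V$ containing $a_i$ with $sV_1+(1-s)V_2\subset V$. Then
$$s(D\cap\overline{V_1})+(1-s)(D\cap\overline{V_2})\subset D\cap\overline V,$$
so $\rho_V\ge s\rho_{V_1}+(1-s)\rho_{V_2}=\rho$.

Now let $a\in C\setminus D'$, and let $W\in\V$ meet $D'$. If $a\notin D$, the admissibility of $D$ supplies the required neighborhood of $a$. If $a\in D$, choose $V\in\V$ containing $a$ with $\rho_V<\rho$. Choose also $W_0\in\V$ meeting $D'$ with $\overline{W_0}\subset W$, so that $\rho_{W_0}=\rho$. By (i) and (ii), $\overline V\cap D\prec W\cap D$ along $(y_n)$. Step 2 and \eqref{stable} now give $V\prec W$ along $(y_n)$, as required.

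\smallskip
{\em Step 5: conclusion.} Put $r_n=\max_{a\in D}|a(y_n)|$. Every non-empty relatively open $O\subset D$ contains a set $D\cap\overline V$ of radius $\rho$. So (i) and (ii) give the following for each such $O$ and each $\ep>0$:
\begin{quote}
$(**)$ For all large $n$, every scalar $c$ with $|c|\le r_n$ satisfies $|b(y_n)-c|<\ep$ for some $b\in O$.
\end{quote}
(When $\rho=0$, (i) alone suffices.)

We construct $n_1<n_2<\cdots$ and finite families $\OO_k$ of non-empty relatively open subsets of $D$, starting from $\OO_0=\{D\}$. Choose $n_k$ so that the conclusion of $(**)$ holds for $n=n_k$, $\ep=2^{-k}$ and all $O\in\OO_{k-1}$. Let $\Gamma_k$ be a finite $2^{-k}$-net in $\{c:|c|\le r_{n_k}\}$, and let $\OO_k$ consist of the sets
$$\{b\in O:|b(y_{n_k})-\gamma|<2^{-k}\},\qquad O\in\OO_{k-1},\ \gamma\in\Gamma_k.$$
Given scalars $|c_k|\le r_{n_k}$, we can choose a decreasing sequence of sets $O_k\in\OO_k$ with $|b(y_{n_k})-c_k|\le2\cdot2^{-k}$ on $O_k$. A point of $\bigcap\overline{O_k}\subset D$ satisfies all these inequalities. Thus $D\prec D$ along $(y_{n_k})$. By Step 2 with $A=W=C$, we have $C\prec C$ along some block sequence $(e_n)$.
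\end{proof}

\begin{thebibliography}{HKMR}
\bibitem[BR]{BR} C. Boyd and R. A. Ryan, {\em Geometric theory of spaces of integral polynomials and symmetric tensor products}, J. Funct. Anal. {\bf 179} (2001), 18--42.
\bibitem[D]{D} L. E. Dor, {\em On sequences spanning a complex $\ell^1$ space}, Proc. Amer. Math. Soc. {\bf 47} (1975), 515--516.
\bibitem[DJLT]{DJLT} P. N. Dowling, W. B. Johnson, C. J. Lennard and B. Turett, {\em The optimality of James's distortion theorems}, Proc. Amer. Math. Soc. {\bf 125} (1997), 167--174.
\bibitem[G]{G} G. Godefroy, {\em Boundaries of a convex set and interpolation sets}, Math. Ann. {\bf 277} (1987), 173--184.
\bibitem[HKMR]{HKMR} M. Han, S. K. Kim, M. Mart\'{\i}n and A. Rueda Zoca, {\em Projective norm-attainments and their implications}, arXiv:2607.28054.
\bibitem[Hay]{Hay} R. Haydon, {\em Some more characterizations of Banach spaces containing $\ell_1$}, Math. Proc. Cambridge Philos. Soc. {\bf 80} (1976), 269--276.
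\bibitem[J1]{J1} R. C. James, {\em Uniformly non-square Banach spaces}, Ann. of Math. {\bf 80} (1964), 542--550.
\bibitem[J2]{J2} R. C. James, {\em A separable somewhat reflexive Banach space with nonseparable dual}, Bull. Amer. Math. Soc. {\bf 80} (1974), 738--743.
\bibitem[LS]{LS} J. Lindenstrauss and C. Stegall, {\em Examples of separable spaces which do not contain $\ell_1$ and whose duals are non-separable}, Studia Math. {\bf 54} (1975), 81--105.
\bibitem[M]{M} B. Maurey, {\em Types and $\ell_1$-subspaces}, Longhorn Notes, Texas Functional Analysis Seminar 1982--1983, 123--137.
\bibitem[OR]{OR} E. Odell and H. P. Rosenthal, {\em A double-dual characterization of separable Banach spaces containing $\ell^1$}, Israel J. Math. {\bf 20} (1975), 375--384.
\bibitem[Ro1]{Ro1} H. P. Rosenthal, {\em A characterization of Banach spaces containing $\ell^1$}, Proc. Nat. Acad. Sci. U.S.A. {\bf 71} (1974), 2411--2413.
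\bibitem[Ro2]{Ro2} H. P. Rosenthal, {\em Some new characterizations of Banach spaces containing $\ell^1$}, arXiv:0710.5944.
\bibitem[Ry]{Ry} R. A. Ryan, {\em Introduction to tensor products of Banach spaces}, Springer, London, 2002.
\bibitem[S]{S} S. Solecki, {\em Filters and sequences}, Fund. Math. {\bf 163} (2000), 215--228.
\end{thebibliography}
\end{document}
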